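\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,times}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pb}{\mathrm{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rf}{\par\vskip 1mm\noindent\hangindent=10mm\hangafter=1 }
\newtheorem{theorem}{Theorem}

\begin{document}

\centerline{\bf\LARGE Speculative trading:}
\vskip 0.4cm
\centerline{\bf\LARGE a derivation of the price multiplier law}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\ The amplitude $A$ of a speculative peak, that is the
ratio of the peak price to the initial price $p_1$, has been found in several
markets to follow the rule $A=a\ln p_1+b$. So far this rule has rested on
regressions. This paper proves it for a class of equilibrium models in which
items can be resold and each potential buyer costs a fixed sum to reach. It is
enough that some fraction of the public, however small, holds opinions which
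perform random walks, and that the other opinions have a lighter tail. The slope
$a$ is the same under bargaining, posted prices, auctions and any procedure
satisfying four simple conditions. It depends neither on the cost of a contact
nor on the proportion of speculators; these features affect only $b$. The rule
extends to every date of the episode, which also yields the linear relation
observed between peak and trough amplitudes. Conversely, for arbitrary
stationary Markov opinions, the rule holds with a bounded error if and only if
the tail of the opinions is exponential up to constant factors.

\vskip 0.6cm
\vskip 0.6cm
\noindent{\bf PACS.}\ 89.65.Gh Economics; econophysics - 05.40.Fb Random walks

\section{Introduction}

Why should a bubble multiply the price of a rare stamp by a larger factor than
the price of a common one? If preferences, beliefs and costs were all
proportional to the value of the item, the factor would be the same. Yet Roehner
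[17] found that the amplitude $A$ of a peak grows with the initial price $p_1$ as
\begin{equation}\label{law}
A=a\ln p_1+b .
\end{equation}
He made three further observations. (i) The slope $a$ is about the same for
apartments and for stamps, whereas $b$ depends on the market. (ii) Costly and
cheap items have price curves with the same shape and timing. (iii) The cheapest
items show no bubble. He suggested that costly items attract a larger proportion
of speculators, which accounts for the sign of $a$ but not for the logarithm.

Later work has enlarged the evidence. Maslov and Roehner [12] found a similar
effect for stocks, with the price-dividend ratio in place of the price. Roehner
[18] found a linear relation between trough and peak amplitudes, the resilience
pattern. Richmond and Roehner [16] confirmed the multiplier effect across
locations in Hong Kong, but found it reversed across apartment sizes. It was also
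reversed in San Diego [10]. I know of no derivation of (\ref{law}), nor of a
criterion telling when it must hold. The present paper gives both, within a
class of models of trading with resale.

The ingredients are borrowed. That optimists set the price when short sales are
impossible is Miller's idea [14], and the role of resale was brought out in
[9,19]. Stigler [20] noted that larger stakes justify more search. Our break-even
condition generalizes that of McCall [13], which for a single sale to buyers
with exponentially distributed valuations gives a logarithm by an elementary
computation. Repeated trading through search or auctions is modeled in
[5,11,15]; the last of these papers shows that a few optimists can move house
prices. For static markets with many participants, the role of the tail of the
valuations is studied in [2,8]. That random walks with a floor or with resets
have exponential tails is classical [6,7].

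What is added here is the solution of the dynamic problem. With resale the
valuations are not given in advance: each buyer bids according to the prices he
expects, and these depend on $p_1$, on the selling procedure and on the random
course of the episode. We show that this equilibrium has an asymptotic symmetry
which fixes its dependence on $p_1$ at all dates, with an error tending to zero.
Section 2 states the results and compares them with published estimates. The
proofs are in Appendix A.

\section{The price multiplier law}

\subsection{Position of the problem}

Suppose that it costs one euro to bring a stamp to the attention of a collector.
The owner of a two-euro stamp will hardly look for a buyer. The owner of a stamp
worth 10,000 euros will have it shown to a great many people, and will sell it
to one of the most enthusiastic. That buyer knows that he can do the same when
his own enthusiasm fades. How much does this chain of sales add to the price?

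\subsubsection{The episode and the public}

Time is discrete. Agents are risk neutral, have no financing constraint and
discount by a factor $\delta\in(0,1)$. The item is indivisible and cannot be sold
short. In normal times everybody values its services at $(1-\delta)p_1$ per
period, so that its price is $p_1$.

An unforeseen episode starts at date 0 and ends at a finite, publicly observed,
random date $N\ge1$. Its intensity $s_t$ is a function of the public history,
which takes countably many values at each date. We assume only that
$0<s_-\le s_t\le s_+$ for $t<N$ and that $s_t=0$ for $t\ge N$. With $\E_t$ the
expectation at date $t$, put
\[
D_t=\E_t\sum_{k\ge t}\delta^{k-t}s_k,\qquad
D^*=\max_{0\le t<N}D_t,\qquad D_+=\frac{s_+}{1-\delta}.
\]
Thus $D_t$ measures how much of the episode is still expected to come. It rises
and falls with the news, and $s_-\le D_t\le D_+$ for $t<N$.

An agent whose opinion is $x\ge0$ values the holding of the item during period
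$t$ at $p_1(1-\delta+s_tx)$. Opinions thus bear on relative gains, and nobody is
assumed to be more optimistic about costly items. Agents know how opinions evolve
but do not defer to one another's, as in [9]. The public is a continuum made of
finitely many groups. In each group opinions are independent copies of a
stationary Markov chain with finite mean, independent of the public history.

Write the net proceeds of a sale at date $t$ as $p(t)=p_1(1+z_t)$, with $z_t=0$
for $t\ge N$. We call $p(t)$ the price, and $A=\max_{t<N}p(t)/p_1$. To an agent
whose successive opinions are $X_t,X_{t+1},\dots$ the item is worth $p_1(1+W_t)$,
where
\begin{equation}\label{W}
W_t=\sup_{t<\tau\le N}\E_t\Big[\sum_{k=t}^{\tau-1}\delta^{k-t}s_kX_k
+\delta^{\tau-t}z_\tau\Big].
\end{equation}
The resale date $\tau$ is a stopping time for the public history and the agent's
own history.

\subsubsection{The selling procedure}

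A seller contacts candidates drawn at random from the public, at a cost $c$ each.
Put $\eps=c/p_1$. If the seller's fallback value is $p_1(1+y)$, what matters to
him is the function
\[
\nu_y(u)=\Pb(W_t>y+u),\qquad u>0,
\]
where the probability refers to the draw of a candidate. A procedure is described
by the seller's expected gain $R_t(\nu_y)$ above his fallback, per candidate and
in units of $p_1$. Here are three examples.
\begin{itemize}
\item Bargaining, the seller getting a share $\beta\in(0,1]$ of the surplus:
$R(\nu)=\beta\int_0^\infty\nu(u)\,du$.
\item A posted price: $R(\nu)=\sup_u u\nu(u)$.
\item A second-price auction with the fallback as reserve and a Poisson number of
bidders whose mean $n$ is chosen by the seller:
$R(\nu)=\sup_{n>0}n^{-1}\int_0^\infty f(n\nu(u))\,du$, where
$f(v)=1-(1+v)e^{-v}$.
\end{itemize}
More generally we allow any real functional $R_t$ on bounded, nonnegative,
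nonincreasing, integrable functions, possibly changing with the public history,
such that for some constants $\kappa,u_0>0$:
\begin{quote}
(R1) $R_t(\nu)\le R_t(\nu')$ if $\nu\le\nu'$;\\
(R2) $R_t(\lambda\nu)=\lambda R_t(\nu)$ for $\lambda\ge0$;\\
(R3) $R_t(\nu+\nu')\le R_t(\nu)+\int_0^\infty\nu'(u)\,du$;\\
(R4) $R_t(\nu)\ge\kappa\,\nu(u_0)$.
\end{quote}
In words: better candidates do no harm; uninterested ones only waste contacts;
additional ones bring at most their surplus; and a large enough surplus is partly
captured. The three examples satisfy these conditions with $u_0=1$ and
$\kappa=\beta$, $1$ and $f(1)$ respectively. For the auction, (R2) follows by
rescaling $n$, (R3) from $0\le f'\le1$, and (R4) by taking $n=1/\nu(1)$.

The seller can canvass again without delay. He can also dispose of the item at
its ordinary value $p_1$ without canvassing. His net proceeds are therefore set
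by the level at which further contacts cease to pay:
\begin{equation}\label{z}
z_t=\inf\{y\ge0:\ R_t(\nu_y)\le\eps\},\qquad t<N .
\end{equation}
An equilibrium is a bounded process $z$, depending on the public history, which
satisfies (\ref{W}) and (\ref{z}). There is exactly one (Section A.1).

\subsection{Relationship between price and amplitude}

\subsubsection{The logarithmic law}

We call speculators a group whose opinions evolve as follows. In each period,
with probability $q\in(0,1]$ the opinion $x$ becomes $\max(x+\xi,0)$, where the
steps $\xi$ are independent and identically distributed. With probability $1-q$
the agent loses interest and the opinion is reset to 0. We assume that $\xi$ is
integrable and non-arithmetic (not confined to the multiples of a number), and
that for some $\theta>0$
\begin{equation}\label{theta}
q\,\E e^{\xi/\theta}=1,\qquad \E|\xi|e^{\xi/\theta}<\infty .
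\end{equation}
For bounded steps such a $\theta$ always exists, provided $\Pb(\xi>0)>0$ and
either $q<1$ or $\E\xi<0$. So the steps need have no special shape. The
stationary opinion $X^{s}$ of a speculator satisfies
$\Pb(X^s>x)\sim Ce^{-x/\theta}$ for a constant $C>0$ (Section A.3).

\begin{theorem}
Let the speculators form a fraction $\varphi>0$ of the public, and let the
opinions of the others have a tail which is $o(e^{-x/\theta})$. For every
procedure satisfying (R1)--(R4) there is a bounded process $B_t$, which does not
depend on $p_1$, $c$, $\varphi$ or the other groups, such that as
$p_1/c\to\infty$
\begin{equation}\label{path}
\frac{p(t)}{p_1}=1+\theta D_t\ln\frac{\varphi Cp_1}{c}+B_t+o(1),
\end{equation}
uniformly over all dates $t<N$ and all histories. Consequently, along every
history, $A=a\ln p_1+b+o(1)$ with
\begin{equation}\label{ab}
a=\theta D^*,\qquad
b=1+a\ln\frac{\varphi C}{c}+\max_{t:\,D_t=D^*}B_t .
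\end{equation}
If the upward steps are exponentially distributed and the other opinions are
bounded, both remainders are exactly zero once $p_1/c$ is large enough.
\end{theorem}

The idea of the proof is simple. Far above the floor a random walk looks the same
at every level, and raising the level by $h$ makes speculators $e^{h/\theta}$
times rarer. An item which is $e^{h/\theta}$ times more valuable pays for just
that many more contacts. It is therefore traded in the same way among people
whose opinions are higher by $h$, and this adds $hD_t$ to its relative price.

Three consequences deserve notice.

(i) The procedure, the cost $c$ and the fraction $\varphi$ do not appear in $a$.
Markets which are exposed to equally strong episodes and whose speculators
revise their opinions in the same way have the same slope, however differently
they are organized. Doubling the proportion of speculators throughout a market
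only adds $a\ln2$ to $b$.

(ii) The relative price curves of two costly items differ by a multiple of the
single profile $D_t$, and they peak at dates where $D_t$ is largest. This is a
precise form of the common shape and timing reported in [17].

(iii) Eliminating $\ln p_1$ between (\ref{path}) and (\ref{ab}) gives, across
the items of one market and for any fixed date $t<N$,
\begin{equation}\label{res}
\frac{p(t)}{p_1}=\frac{D_t}{D^*}\,A+\hbox{constant}+o(1).
\end{equation}
This also holds trivially for $t\ge N$. At the date of the trough it is the
resilience pattern of [18], with the added information that the slope lies
between 0 and 1.

\subsubsection{The values of the two parameters}

Let $m=D^*\,\E X^s$. It is the premium that speculators would on average pay, at
the top of the episode, for an item which they could not resell.

\begin{theorem}
Make the assumptions of Theorem 1.

(i) If the steps never exceed $\Delta$, then $m\le a\le m+\Delta D^*$.

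(ii) Let the intensity be a constant $s$, let the episode continue with
probability $\pi$ in each period, and let sales be made by bargaining with share
$\beta$. Then
\[
a=\frac{\theta s}{1-\delta\pi},\qquad
b=1+a\ln\frac{\beta\varphi Ca}{c}-a\ln\E e^{(M-\E M)/\theta}.
\]
Here $M=\max_{0\le k\le\Gamma}S_k$, where $S_k$ is the sum of $k$ steps and
$\Gamma$ is independent of the steps with $\Pb(\Gamma\ge k)=(\delta\pi q)^k$.
\end{theorem}

When opinions move by small steps, part (i) identifies the slope with the mean
overvaluation among speculators. A slope of 0.5 then means that the average
speculator thinks the item worth 50\% more than before the episode. This is
compatible with costly items being multiplied by five, since they are held by
people far in the tail.

\subsubsection{When does the law hold?}

We now drop the random walk assumption. Let $X$ be the opinion of a random member
of the public, and put
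\[
F(x)=\Pb(X>x),\qquad G(x)=\E(X-x)^+,
\]
\[
Q(v)=\inf\{x\ge0:F(x)\le v\},\qquad Z(v)=\inf\{x\ge0:G(x)\le v\}.
\]

\begin{theorem}
Consider any stationary Markov opinions with finite mean, and any procedure
satisfying (R1)--(R4).

(i) $A$ is a nondecreasing function of $p_1/c$, and $A=1$ if
$p_1D_+\E X\le c$.

(ii) For every $p_1$ and every $t<N$,
\begin{equation}\label{sand}
Q(\eps/\kappa)-u_0/s_-\ \le\ z_t/D_t\ \le\ Z(\eps/D_+).
\end{equation}

(iii) Fix $c$, a history and a number $a>0$. Then $A-a\ln p_1$ stays bounded as
$p_1\to\infty$ if and only if $e^{xD^*/a}F(x)$ stays between two positive
constants as $x\to\infty$.
\end{theorem}

Part (i) gives the qualitative multiplier effect and the absence of a bubble for
cheap items. Parts (ii) and (iii) show that the logarithm says much more. With
bounded opinions $A$ saturates. With a Gaussian tail,
$\ln F(x)\sim-x^2/2\sigma^2$, one gets $A\sim\sigma D^*\sqrt{2\ln p_1}$. With a
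Pareto tail $A$ grows at least like a power of $p_1$.

Part (ii) also controls moderate prices. If the public consists of speculators
with steps at most $\Delta$ and of users whose opinion is always 0, then
(\ref{sand}) and the bounds (\ref{lund}) below give, for every $p_1$,
\[
a\ln\frac{\varphi\kappa p_1}{c}-D^*\Big(\Delta+\frac{u_0}{s_-}\Big)
\ \le\ A-1\ \le\ a\max\Big(0,\ln\frac{\varphi\theta D_+p_1}{c}\Big).
\]

\subsection{Statistical evidence}

No new data are presented here. Table 1 collects published slopes for markets in
indivisible items, with the error bars given by their author.

\vskip 0.4cm
\centerline{\bf Table 1\quad Published estimates of the two slopes}
\begin{center}
\begin{tabular}{lcc}
Market & Multiplier slope [17] & Resilience slope [18]\\[1mm]
Paris apartments, by district & $0.60\pm0.50$ & $0.43\pm0.16$\\
Paris apartments, by size & & $0.14\pm0.26$\\
French stamps & $0.47\pm0.38$ & $0.10\pm0.08$\\
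British stamps & $0.39\pm0.17$ & \\
British houses, by region & & $-0.10\pm0.17$\\[1mm]
Theory & $\theta D^*$ & $D_t/D^*\in[0,1]$
\end{tabular}
\end{center}

The three multiplier slopes agree within their errors although the items are
sold in very different ways. Weighting them by their inverse squared errors
(4.0, 6.9 and 34.6) gives $a=0.42\pm0.15$. Three of the four resilience slopes
lie in $[0,1]$; the fourth is negative, but its error bar reaches that interval.

The theory does not make $a$ a constant of nature, since $a$ is proportional to
the strength $D^*$ of the episode. Indeed an average slope of 2.3 is reported in
[16] across locations in Hong Kong. These comparisons are only checks of
consistency. In particular they do not establish the logarithm against its square
root, and apartment prices per square meter are only a proxy for the value of the
item traded.

\section{Conclusion}

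We have shown that resale, a fixed cost per contact and opinions which perform
random walks together imply $A=a\ln p_1+b+o(1)$. The organization of the market
enters only through $b$. The same formula accounts for the common timing of the
peaks and for the resilience pattern, and within the model an exponential tail of
opinions is necessary for the law.

What is left open? The time profile of the episode is an input of the theory, and
the numerical value of $a$ is interpreted rather than predicted. We have left out
commissions proportional to the sale price, delays in finding a buyer and the
finite size of the public, which must cut off the logarithm at very high prices.
We have also left out credit constraints, to which [10] assigns a large part in
the San Diego boom. By Theorem 3(i), a reversed effect can occur here, for a given
public and procedure, only if the cost of a contact rises faster than the price
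of the item. Finally stocks are divisible, so the findings of [12] lie outside the
model.

Two tests suggest themselves. Surveys of speculators' valuations would measure
$m$, to be compared with $a$ through Theorem 2(i). And a fall in the cost of
reaching buyers, such as the arrival of online listings, should for equally
strong episodes raise $b$ and leave $a$ unchanged.

\appendix
\section{Appendix A: Proofs}

Processes are functions of the public history and vanish for $t\ge N$.
Inequalities between them are meant for all histories and all $t<N$, and
$\|z\|$ is the supremum of $|z_t|$. We write $W_t(x;z)$, or $W_t(z)$, for the
value (\ref{W}) to an agent of a given group with present opinion $x$. The
right-hand side of (\ref{z}) is denoted by $(Tz)_t$. By (R1), $R_t(\nu_y)$ is
nonincreasing in $y$. By (R2) and (R3),
$R_t(\nu_y)\le\int\nu_y=\E(W_t-y)^+$.

\subsection{Existence, uniqueness and comparison}

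For each admissible $\tau$, optional stopping gives
$D_t=\E_t[\sum_{k=t}^{\tau-1}\delta^{k-t}s_k+\delta^{\tau-t}D_\tau]$, because
opinions are independent of the public history. Hence for real $h$ and bounded
$z$
\begin{equation}\label{shift}
W_t(z+hD)-hD_t=\sup_\tau\E_t\Big[\sum_{k=t}^{\tau-1}\delta^{k-t}s_k(X_k-h)
+\delta^{\tau-t}z_\tau\Big].
\end{equation}
Given a real $y$, let $j=(\|z\|-y)^+/s_-$. Then
$\delta^{\tau-t}z_\tau-y\le s_tj$, and the sum always contains the term $k=t$. So
the right-hand side of (\ref{shift}) minus $y$ is at most
$\E_t\sum_{k\ge t}\delta^{k-t}s_k(X_k-h+j)^+$. Averaging over the candidate and
using stationarity,
\begin{equation}\label{up}
\E\big(W_t(z+hD)-hD_t-y\big)^+\le D_+G(h-j).
\end{equation}
The same holds for any collection of groups, with its own function $G$.

For $h\ge0$ we have $W_t(z)\le W_t(z+hD)$. Taking $y=\|z\|$ in (\ref{up}), and
$h$ so large that $D_+G(h)\le\eps$, shows that $0\le Tz\le\|z\|+hD_+$. So $T$
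preserves boundedness. It is monotone by (R1). For a constant $\lambda\ge0$ we
have $W_t(z+\lambda)\le W_t(z)+\delta\lambda$, hence
$T(z+\lambda)\le Tz+\delta\lambda$. As in [1], these two properties give
$\|Tz-Tz'\|\le\delta\|z-z'\|$. Thus $T$ has a unique bounded fixed point $z$.
Iterating $T$ gives, for bounded $z'$, the comparison rule
\begin{equation}\label{comp}
Tz'\le z'\ \Rightarrow\ z\le z',\qquad Tz'\ge z'\ \Rightarrow\ z\ge z' .
\end{equation}

\subsection{Proof of Theorem 3}

(ii) Take $h=Z(\eps/D_+)$. By (\ref{up}) with $z=0$ and $y=0$ we have
$T(hD)\le hD$, and (\ref{comp}) gives the upper bound.

The lower bound is trivial if $Q(\eps/\kappa)=0$. Otherwise take
$0\le x<Q(\eps/\kappa)$ and $h=x-u_0/s_-$. The choice $\tau=t+1$ in
(\ref{shift}) gives $W_t(hD)-hD_t\ge s_t(X_t-h)$. At the level $hD_t$, (R4) then
gives $R_t\ge\kappa F(x)>\eps$. Hence $T(hD)\ge hD$ and $z\ge hD$. Let $x$
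increase to $Q(\eps/\kappa)$.

(i) Lowering $\eps$ raises $T$, and so raises $z$ by (\ref{comp}). If
$p_1D_+\E X\le c$ then $Z(\eps/D_+)=0$ and $z=0$.

(iii) Put $\theta=a/D^*$. If $e^{x/\theta}F(x)$ stays between two positive
constants, so does $e^{x/\theta}G(x)$. Then $Q(v)$ and $Z(v)$ both equal
$\theta\ln(1/v)+O(1)$, and (\ref{sand}) gives $A=a\ln p_1+O(1)$.

Conversely, if $A=a\ln p_1+O(1)$, then (\ref{sand}) gives
$Q(v)\le\theta\ln(1/v)+O(1)$ and $Z(v)\ge\theta\ln(1/v)-O(1)$ as $v\to0$.
Therefore $F(x)\le C_1e^{-x/\theta}$ and $G(x)\ge C_2e^{-x/\theta}$ for large
$x$, with $C_1,C_2>0$. For $r>0$,
\[
rF(x)\ge G(x)-G(x+r)\ge\big(C_2-C_1\theta e^{-r/\theta}\big)e^{-x/\theta}.
\]
A large fixed $r$ gives the missing lower bound on $F$. \hfill$\square$

\subsection{The opinions of the speculators}

This is the classical Cram\'er--Lundberg argument. Put $\gamma=1/\theta$ and
regard a reset as a step equal to $-\infty$. Reversing the order of the steps
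shows that an opinion started at 0 has, after $k$ periods, the law of the largest
of the partial sums of $0,1,\dots,k$ such steps. This increases to the overall
maximum, whose law is that of $X^s$.

Let $\widetilde\E$ refer to steps with law $qe^{\gamma\xi}\Pb(d\xi)$. By
(\ref{theta}) this is a probability law with finite mean. The mean is positive,
since $\lambda\mapsto q\E e^{\lambda\xi}$ is strictly convex, is at most 1 at 0
and equals 1 at $\gamma$. Let $n_x$ be the first $n$ with $S_n>x$, and let
$O_x=S_{n_x}-x$ be the overshoot. For $x\ge0$,
\[
F^s(x):=\Pb(X^s>x)=\sum_nq^n\,\Pb(n_x=n)
=e^{-\gamma x}\,\widetilde\E e^{-\gamma O_x}.
\]
For a non-arithmetic walk with finite positive mean, the overshoot converges in
law to a finite variable as $x\to\infty$ ([7], chapters XI and XII). Hence
$e^{\gamma x}F^s(x)\to C>0$. If the upward steps are exponential, the law of
$O_x$ does not depend on $x$, and $F^s(x)=Ce^{-\gamma x}$ exactly. Finally
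\begin{equation}\label{lund}
F^s(x)\le e^{-\gamma x},\qquad\hbox{and}\quad
F^s(x)\ge e^{-\gamma(x+\Delta)}\quad\hbox{if }\xi\le\Delta .
\end{equation}
In particular an opinion started at 0 has mean at most $\E X^s\le\theta$ at all
later dates.

\subsection{Proof of Theorem 1}

\paragraph{Step 1: definition of $B$.}
Consider an auxiliary holder whose opinion has no floor, and who must sell no
later than his first reset date $\rho>t$. For real $x$ and bounded $z$ put
\[
V_t(x;z)=\sup_{t<\tau\le\min(\rho,N)}\E_t\Big[\sum_{k=t}^{\tau-1}
\delta^{k-t}s_k(x+S_{k-t})+\delta^{\tau-t}z_\tau\Big],
\]
where $S_{k-t}$ is the sum of his steps since date $t$. As a function of $x$
this is a supremum of affine functions with slopes in $[s_-,D_+]$. Moreover
$|V_t(0;z)|\le K_0+\|z\|$, where $K_0=s_+\E|\xi|\sum_kk\delta^k$. So it has an
increasing inverse $\ell_t(\cdot\,;z)$, with slopes in $[1/D_+,1/s_-]$, which
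tends to $\pm\infty$ at $\pm\infty$ uniformly over dates and histories. Define
\[
\nu^\circ_y(u)=e^{-\gamma\ell_t(y+u;z)},\qquad
(T^\circ z)_t=\inf\{y\in\mathbb R:\ R_t(\nu^\circ_y)\le1\}.
\]
We have $\kappa e^{-\gamma\ell_t(y+u_0;z)}\le R_t(\nu^\circ_y)\le
\theta D_+e^{-\gamma\ell_t(y;z)}$, so $T^\circ z$ is bounded. Exactly as for $T$,
the map $T^\circ$ is monotone and is a contraction. Let $B$ be its fixed point.
Its definition does not involve $p_1$, $c$, $\varphi$ or the other groups. From
now on $\ell_t$ and $\nu^\circ_y$ refer to $z=B$, so that
\begin{equation}\label{B}
R_t(\nu^\circ_y)\le1\ \hbox{ for }y>B_t,\qquad
R_t(\nu^\circ_y)>1\ \hbox{ for }y<B_t .
\end{equation}
Put $K=(D_+\theta+K_0+2\|B\|+1)/s_-$. Then $V_t(-K;B)\le-\|B\|-1$, and hence
$\ell_t(w)\ge-K$ for all $w\ge B_t-1$.

\paragraph{Step 2: the symmetry.}
We claim that for a speculator, for all $h\ge K$ and $x\ge0$,
\begin{equation}\label{sym}
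W_t(x;B+hD)=hD_t+V_t(x-h;B).
\end{equation}
Before $\rho$ the true opinion is at least $x+S_{k-t}$. By (\ref{shift}), the
left-hand side is therefore at least the right-hand side.

For the opposite inequality, (\ref{shift}) and the last remark of Section A.3
give, at every date $t<N$,
\[
W_t(0;B+hD)-hD_t\le D_+\theta-s_-h+\|B\|\le B_t .
\]
So at the prices $B+hD$ an owner whose opinion is 0 loses nothing by selling at
once. Let $\tau_0$ be the first date after $t$ at which the opinion is 0. By the
Markov property, replacing $\tau$ by $\min(\tau,\tau_0)$ does not lower the
expectation in (\ref{shift}). But $\tau_0\le\rho$, and before $\tau_0$ the opinion
equals $x+S_{k-t}$. The expectation is then at most $V_t(x-h;B)$, which proves
(\ref{sym}).

\paragraph{Step 3: the seller's gain.}
Let $h\ge K$ and $y\ge B_t-1$. At the prices $B+hD$ consider
\[
\nu(u)=\Pb\big(W_t>hD_t+y+u\big)=\varphi\nu^s(u)+(1-\varphi)\nu^o(u),
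\]
where $\nu^s$ refers to the speculators and $\nu^o$ to the others. By
(\ref{sym}), $\nu^s(u)=F^s(h+\ell_t(y+u))$, and the argument of $F^s$ is at least
$h-K\ge0$. Put $\omega(h)=\sup_{x\ge h-K}|e^{\gamma x}F^s(x)/C-1|$, which tends
to 0. Then
\[
(1-\omega(h))\,Ce^{-\gamma h}\nu^\circ_y\ \le\ \nu^s\ \le\
(1+\omega(h))\,Ce^{-\gamma h}\nu^\circ_y .
\]
Let $G^o$ be the function $G$ of the others (zero if there are none). In
(\ref{up}) with $z=B$ we have $j\le K$, so
$\int\nu^o\le D_+G^o(h-K)=o(e^{-\gamma h})$. When $\omega(h)<1$, conditions
(R1)--(R3) and (\ref{B}) now give
\begin{align}
R_t(\nu)&\le\varphi Ce^{-\gamma h}(1+\omega(h))+D_+G^o(h-K)
&&\hbox{if }y>B_t,\label{hi}\\
R_t(\nu)&>\varphi Ce^{-\gamma h}(1-\omega(h))
&&\hbox{if }B_t-1\le y<B_t.\label{lo}
\end{align}

\paragraph{Step 4: comparison.}
Let $L=\theta\ln(\varphi C/\eps)$, so that $\varphi Ce^{-\gamma L}=\eps$. Fix
$\eta>0$ and let $\eps\to0$. For $h=L+\eta$ the right-hand side of (\ref{hi}) is
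$\eps e^{-\gamma\eta}(1+o(1))$, which is eventually below $\eps$. Since also
$B+hD\ge0$, we get $T(B+hD)\le B+hD$. For $h=L-\eta$ the right-hand side of
(\ref{lo}) is eventually above $\eps$. By monotonicity in $y$ we then have
$R_t(\nu)>\eps$ for all $y<B_t$, so $T(B+hD)\ge B+hD$. By (\ref{comp}),
\[
|z_t-B_t-LD_t|\le\eta D_+
\]
for all small $\eps$, at all dates and on all histories. This is (\ref{path}).

If the upward steps are exponential and the other opinions are bounded, then
$\omega=0$ and $G^o(h-K)=0$ for large $h$. The argument then works with $\eta=0$.

Finally, a given history has finitely many dates $t<N$. For large $L$ the maximum
of $B_t+LD_t$ is reached at a date where $D_t=D^*$, which gives (\ref{ab}).
\hfill$\square$

\paragraph{Remark.}
The price $p(t)$ is net of canvassing costs. Under bargaining the same law holds
for the mean price paid by buyers. Indeed for small $\eps$ we have
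$\beta\E(W_t-z_t)^+=\eps$, so the mean premium paid is
$z_t+\eps/\Pb(W_t>z_t)$. Let $\zeta=\|z-B-LD\|$, which tends to 0. The event
$W_t(z)>z_t$ lies between the two events $W_t(B+LD)>LD_t+B_t\pm2\zeta$. By Step 3,
with Markov's inequality for the other groups, both have probability
$\eps e^{-\gamma\ell_t(B_t)}(1+o(1))$. So $B_t$ is merely replaced by
$B_t+e^{\gamma\ell_t(B_t)}$ in (\ref{path}).

\subsection{Proof of Theorem 2}

(i) Integrating (\ref{lund}) gives
$\theta-\Delta\le\theta e^{-\Delta/\theta}\le\E X^s\le\theta$. Multiply by $D^*$.

(ii) Here $D_t=D=s/(1-\delta\pi)$ for $t<N$, which gives $a$. Put
$\alpha=\delta\pi q$, and look for the fixed point of $T^\circ$ in the form
$B_t=gD$. The identity (\ref{shift}) holds for $V$ as well, and gives
\[
\big(V_t(x;gD)-gD\big)^+=s\,v(x-g),\qquad
v(y)=\sup_{\tau\ge0}\E\sum_{k<\tau}\alpha^k(y+S_k).
\]
We compute $v$ by the method of [3,4]. Let $I=\min_{0\le k\le\Gamma}S_k$. The
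Wiener--Hopf factorization states that $S_\Gamma-I$ is independent of $I$ and has
the law of $M$ (see [3]). The function $v$ is continuous and nondecreasing, and it
is optimal to stop on first entering $\{v=0\}$. So it is optimal to stop when
$y+S_k\le r$, for some threshold $r\ge-\infty$. The value of such a rule is
\[
\frac{\E\big[(y+S_\Gamma)\,1_{\{y+I>r\}}\big]}{1-\alpha}
=\frac{\E\big[(y+I+\E M)\,1_{\{y+I>r\}}\big]}{1-\alpha}.
\]
This is largest for $r=-\E M$, whence $v(y)=\E(y+I+\E M)^+/(1-\alpha)$. The
factorization and (\ref{theta}) also give
\[
\E e^{\gamma I}\,\E e^{\gamma M}=\E e^{\gamma S_\Gamma}
=\frac{1-\alpha}{1-\delta\pi}.
\]
Since $\int_{\mathbb R}(x+w)^+\gamma e^{-\gamma x}dx=\theta e^{\gamma w}$, at the
level $y=gD$ we obtain
\[
R(\nu^\circ_y)=\beta s\int_{\mathbb R}v(x-g)\,\gamma e^{-\gamma x}dx
=\frac{\beta s\theta\,e^{\gamma(\E M-g)}\,\E e^{\gamma I}}{1-\alpha}
=\frac{\beta a\,e^{-\gamma g}}{\E e^{\gamma(M-\E M)}} .
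\]
As $R(\nu^\circ_y)$ is strictly decreasing in $y$, the process $gD$ is the fixed
point when this expression equals 1. Thus
$B_t=a\ln(\beta a)-a\ln\E e^{\gamma(M-\E M)}$, and (\ref{ab}) gives $b$.
\hfill$\square$

\vskip 1cm
\centerline{\bf\Large References}
\vskip 0.5cm

\rf (1) BLACKWELL (D.) 1965: Annals of Mathematical Statistics 36, 226.

\rf (2) BLUMROSEN (L.), HOLENSTEIN (T.) 2008: Posted prices vs.\ negotiations:
an asymptotic analysis. ACM Conference on Electronic Commerce.

\rf (3) BOYARCHENKO (S.), LEVENDORSKII (S.) 2007: Irreversible decisions under
uncertainty. Springer. Berlin.

\rf (4) DARLING (D.A.), LIGGETT (T.), TAYLOR (H.M.) 1972: Annals of Mathematical
Statistics 43, 1363.

\rf (5) DUFFIE (D.), G\^ARLEANU (N.), PEDERSEN (L.H.) 2005: Econometrica 73, 1815.

\rf (6) EVANS (M.R.), MAJUMDAR (S.N.) 2011: Physical Review Letters 106, 160601.

\rf (7) FELLER (W.) 1971: An introduction to probability theory and its
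applications, vol.\ II, 2nd edition. Wiley. New York.

\rf (8) GABAIX (X.), LAIBSON (D.), LI (D.), LI (H.), RESNICK (S.), DE VRIES
(C.G.) 2016: Journal of Economic Theory 165, 1.

\rf (9) HARRISON (J.M.), KREPS (D.M.) 1978: Quarterly Journal of Economics 92, 323.

\rf (10) LANDVOIGT (T.), PIAZZESI (M.), SCHNEIDER (M.) 2015: American Economic
Review 105, 1371.

\rf (11) LOVO (S.), SPAENJERS (C.) 2018: American Economic Review 108, 744.

\rf (12) MASLOV (S.), ROEHNER (B.M.) 2003: Does the price multiplier effect also
hold for stocks? arXiv:cond-mat/0311306.

\rf (13) McCALL (J.J.) 1970: Quarterly Journal of Economics 84, 113.

\rf (14) MILLER (E.M.) 1977: Journal of Finance 32, 1151.

\rf (15) PIAZZESI (M.), SCHNEIDER (M.) 2009: American Economic Review 99(2), 406.

\rf (16) RICHMOND (P.), ROEHNER (B.M.) 2016: Property bubble in Hong Kong: a
predicted decade-long slump (2016-2025). arXiv:1608.03985.

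\rf (17) ROEHNER (B.M.) 2000: Speculative trading: the price multiplier effect.
The European Physical Journal B 14, 395. arXiv:cond-mat/9910376.

\rf (18) ROEHNER (B.M.) 2000: Determining bottom price-levels after a speculative
peak. arXiv:cond-mat/0009222.

\rf (19) SCHEINKMAN (J.A.), XIONG (W.) 2003: Journal of Political Economy 111, 1183.

\rf (20) STIGLER (G.J.) 1961: Journal of Political Economy 69, 213.

\end{document}
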